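\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{mydef}{Definition}
\newtheorem*{HF}{Hardy's formula}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\vol}{\operatorname{vol}}

\title{A Short Proof of Gath's Theorems on the Gauss Circle Problem for the Heisenberg Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\E_q(x)$ be the error term for the number of points $(v,w)\in\Z^{2q}\times\Z$ with $|v|^4+w^2\le x^4$. For $q\ge3$, Gath proved the bound $\E_q(x)\ll x^{2q-2/3}$, an asymptotic formula for the second moment, and the estimate $\E_q(x)=\Omega\big(x^{2q-1}(\log x)^{1/4}(\log\log x)^{1/8}\big)$. We give short proofs of all three results, for every $q\ge3$. Hardy's singular series and one application of Poisson summation in the plane yield an absolutely convergent series for a local average of the error term, and the three theorems are deduced from this series. The upper bound needs only the triangle inequality and monotonicity. The argument also gives a smaller remainder in the second moment.
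\end{abstract}

\tableofcontents

\section{Introduction, notation and statement of results}

\subsection{The Euclidean model}

Three classical facts describe the difference between the number of integer points in a disc of radius $R$ and its area. It is $O(R^{2/3})$, by Sierpi\'nski \cite{Sie}. Its mean square is asymptotic to a multiple of $R$, by Cram\'er \cite{Cra}. It is $\Omega\big(R^{1/2}(\log R)^{1/4}\big)$, by Hardy \cite{Har16}. All three can be derived from a smoothed Poisson summation formula with frequencies in $\Z^2$. We show that the same derivation works on the Heisenberg groups, with frequencies in $\Q\times\Z$ weighted by Gauss sums.

\subsection{The counting problem on the Heisenberg groups}

The $q$-th Heisenberg group has underlying space $\R^{2q}\times\R$ and dilations $\delta_x(v,w)=(xv,x^2w)$. Let $\B$ be the unit ball of the Cygan--Kor\'anyi norm $(|v|^4+w^2)^{1/4}$.

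\begin{mydef}
For $x>0$ put $\E_q(x)=\big|\Z^{2q+1}\cap\delta_x\B\big|-\vol(\B)x^{2q+2}$.
\end{mydef}

Garg, Nevo and Taylor \cite{GNT} proved $\E_q(x)\ll x^{2q}$, with an extra logarithmic factor when $q\le2$. Gath showed that the exponent is optimal for $q=1$ \cite{Gath17}, and for $q\ge3$ he obtained in \cite{Gath} the three theorems that concern us here. Recently Mao and Yang \cite{MY} found a simpler approach to the upper bound. It gives the better exponent $2q-1+\frac{241}{753}$ for $q\ge4$, and the slightly weaker bound $x^{16/3}\log x$ for $q=3$.

\subsection{Statement of results}

The following statements contain Theorems 1, 2 and 3 of \cite{Gath}.

\begin{thm}\label{T1}
For every integer $q\ge3$ and all $x\ge2$,
\[
|\E_q(x)|\ll x^{2q-2/3}.
\]
\end{thm}

Let $\chi$ be the non-trivial character modulo $4$. Following \cite{Gath}, write
\[
r_2(m,d;q)=\sum_{\substack{a^2+b^2=m\\ d\mid b}}\Big(\frac{|a|}{\sqrt m}\Big)^{q-1},\qquad
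r_{2,\chi}(m,d;q)=\sum_{\substack{a^2+b^2=m\\ d\mid b}}\chi(|a|)\Big(\frac{|a|}{\sqrt m}\Big)^{q-1}.
\]
Let $r^*=r_2$ for even $q$ and $r^*=r_{2,\chi}$ for odd $q$, and set
\[
\mathcal C_q=\sum_{\substack{d,m\ge1\\(d,2m)=1}}\frac{r_2(m,d;q)^2}{m^{3/2}d^{2q-3}}
+2^{2q}\sum_{\substack{d,m\ge1\\(d,m)=1,\ 4\mid d}}\frac{r^*(m,d;q)^2}{m^{3/2}d^{2q-3}},
\]
\[
c_q=\frac{2^{4q-1}-1}{4q-1},\qquad \gamma_q=\frac{c_q}{2}\Big(\frac{\pi^{q-1}}{2\Gamma(q)}\Big)^2 .
\]

\begin{thm}\label{T2}
For every integer $q\ge3$ and all $X\ge2$,
\[
\frac1X\int_X^{2X}\E_q(x)^2\,dx=\big(\gamma_q\,\mathcal C_q+O(X^{-1})\big)X^{2(2q-1)}.
\]
If $q\ge4$, the term $O(X^{-1})$ may be replaced by $O(X^{-2+\varepsilon})$ for any $\varepsilon>0$.
\end{thm}

\noindent\textbf{Remark.} The corresponding term in \cite{Gath} is $O(X^{-1}\log^2X)$. A remark in the arXiv version of that paper announces, without proof, that this power of $X$ is sharp. Theorem \ref{T2} shows that it is not when $q\ge4$.

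\begin{thm}\label{T3}
For every integer $q\ge3$ there is $\beta_q>0$ such that, for an unbounded set of $x$,
\[
\E_q(x)\le-\beta_q\,x^{2q-1}(\log x)^{1/4}(\log\log x)^{1/8}.
\]
\end{thm}

\subsection{Method and organization of the paper}

Both earlier proofs of the upper bound sum over one variable at a time. This produces sums of sawtooth-type functions, which must be converted into exponential sums and then transformed. In \cite{Gath} this involves a dissection of the ball, a weighted count by contour integration, Vaaler's lemma and the Karatsuba--Korolev form of the $B$-process. The two parities of $q$ are handled separately, and the second moment needs Hilbert's inequality and additional work for $q=3$. In \cite{MY} the tools are Landau's formula for Euclidean balls, Ste\v ckin's inequality, the $B$-process on dyadic ranges, and higher derivative tests. We do not recover the improved exponent of \cite{MY}.

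Here the two variables $m=|v|^2$ and $n=w$ are summed together. In \S2 the count is written as an absolutely convergent combination of twisted lattice sums of a single function on the disc. In \S3 we compute the Fourier transform of that function, apply Poisson summation, and obtain Theorem \ref{T1} without using cancellation in the resulting series. Theorems \ref{T2} and \ref{T3} follow from the same series in \S4 and \S5, independently of each other.

The ingredients are classical. The formula for sums of $2q$ squares is used in \cite{Gath} in its divisor-sum form. Its Gauss-sum form enters this problem in \cite{MY}, through Landau's formula. The frequencies $\sqrt m/d$ and a Vorono\"{\i}-type expansion were found in \cite{Gath}; see also \cite{Gath20}. The use of the divergence theorem and stationary phase in \S3 follows the standard treatment of convex bodies \cite{Hla,Herz}, and \S4 follows the pattern of \cite{Cra}. The argument of \S5 is Hardy's \cite{Har16}, as adapted in \cite{Gath}. It is shortened by the observation that only the frequencies in $\Z^2$ need to be aligned.

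\subsection{Notation}

The integer $q\ge3$ is fixed. Implied constants may depend on $q$ and on $\varepsilon$, an arbitrarily small positive number which may change from line to line. We write $e(t)=e^{2\pi it}$ and $u_+=\max(u,0)$, and $\|t\|$ is the distance from $t$ to $\Z$. The Fourier transform is $\hat f(\xi)=\int f(z)e(-\xi\cdot z)\,dz$. The number of representations of $m$ as a sum of $2q$ squares is $r_{2q}(m)$. We put
\[
A=\frac{\pi^{q-1}}{\Gamma(q)},\qquad
\sigma_q(R)=\begin{cases}R^{-1/2},&q=3,\\ R^{-1}\log R,&q\ge4.\end{cases}
\]
We work with the variable $R=x^2$ and the functions
\[
N(R)=\sum_{\substack{m\ge0,\ n\in\Z\\ m^2+n^2\le R^2}}r_{2q}(m),\qquad
\Delta(R)=\frac{N(R)-\vol(\B)R^{q+1}}{R^{q-1/2}} .
\]
Thus $\E_q(x)=x^{2q-1}\Delta(x^2)$.

\section{The singular series and an initial expression for $\E_q(x)$}

This section reduces the count to lattice sums in the plane. For a fraction $a/d$ in lowest terms, with $d\ge1$, Gauss's evaluation of the quadratic sum gives
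\begin{equation}\label{gauss}
G(a/d):=\Big(\frac1d\sum_{j\bmod d}e\big(aj^2/d\big)\Big)^{2q}
=\begin{cases}\chi(d)^q\,d^{-q},& d\text{ odd},\\ 0,& d\equiv2\ (4),\\ (2i\chi(a))^q\,d^{-q},& 4\mid d.\end{cases}
\end{equation}
The function $G$ on $\Q$ has period $1$, and satisfies $G(0)=1$, $G(-\alpha)=\overline{G(\alpha)}$ and $G(a/d)\ll d^{-q}$. Since $q\ge3$,
\begin{equation}\label{mass}
\sum_{\alpha\in\Q\cap(0,1)}|G(\alpha)|\le\sum_{d\ge3\text{ odd}}d^{-2}+\sum_{4\mid d}(d/2)^{-2}=\zeta(2)-1 .
\end{equation}
We use the classical formula for sums of squares; see \cite{Har20}, \cite[\S7.4]{Ran} or \cite[Ch.~11]{Iwa}.

\begin{HF}
For $q\ge3$ and $m\ge1$,
\[
r_{2q}(m)=\frac{\pi^q}{\Gamma(q)}\,m^{q-1}\sum_{\alpha\in\Q/\Z}G(\alpha)e(-\alpha m)+\tau(m),
\]
where $\Phi(z)=\sum_{m\ge1}\tau(m)e(mz)$ is a cusp form of weight $q$ for $\Gamma_1(4)$. For $q=3,4$ it vanishes identically.
\end{HF}

Define a function on $\R^2$ by
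\[
f(u,w)=\frac{\pi^q}{\Gamma(q)}\,u_+^{q-1}\,\mathbf 1_{u^2+w^2\le1}.
\]
Polar coordinates in $\R^{2q}$, with $u=|v|^2$, show that $\hat f(0)=\vol(\B)$.

\begin{lem}\label{initial}
For $R\ge1$,
\[
\Delta(R)=R^{-1/2}\sum_{\alpha\in\Q/\Z}G(\alpha)\sum_{m,n\in\Z}f\Big(\frac mR,\frac nR\Big)e(-\alpha m)-R^{3/2}\hat f(0)+O\Big(\frac{\log 2R}{R}\Big).
\]
\end{lem}

\begin{proof}
Insert Hardy's formula in $N(R)$. We must show that the terms with $m=0$ and the terms $\tau(m)$ contribute $O(R^{q-3/2}\log2R)$. The former contribute $O(R)$. The latter are present only if $q\ge5$. As a cusp form, $\Phi$ satisfies $\Phi(z)\ll(\Im z)^{-q/2}$. Summing a geometric series, we get the standard bound
\[
\sum_{1\le m\le y}\tau(m)=\int_0^1\Phi\Big(t+\frac iy\Big)\sum_{1\le m\le y}e\Big(-m\Big(t+\frac iy\Big)\Big)dt
\ll y^{q/2}\int_0^1\min\Big(y,\frac1{\|t\|}\Big)dt\ll y^{q/2}\log2y
\]
for $y\ge1$. Summing over $|n|\le R$ gives $O(R^{q/2+1}\log2R)$, and $q/2+1\le q-3/2$ when $q\ge5$.
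\end{proof}

\section{Poisson summation and proof of Theorem 1}

We first evaluate $\hat f$, and then apply Poisson summation to a local average of the expression in Lemma \ref{initial}. The outcome is Proposition \ref{main}.

\subsection{The Fourier transform of $f$}

For $\xi=(\alpha,k)\in\R^2\setminus\{0\}$ put
\[
W(\xi)=\big(\alpha_+/|\xi|\big)^{q-1}|\xi|^{-3/2}.
\]

\begin{lem}\label{fourier}
If $\xi=(\alpha,k)\ne0$ and $\alpha\ge0$, then
\[
\hat f(\xi)=\tfrac12A\,W(\xi)\,e\big(\tfrac38-|\xi|\big)+O\big(\min(|\xi|^{-3/2},|\xi|^{-5/2})\big).
\]
\end{lem}

\begin{proof}
Write $\xi=\lambda(\cos\theta_0,\sin\theta_0)$ with $\lambda=|\xi|$. The claim is trivial for $\lambda\le1$, so let $\lambda>1$. For a $2\pi$-periodic function $h$ put
\[
\mathcal I(h)=\int_{-\pi}^{\pi}h(\theta)e(-\lambda\cos\theta)\,d\theta .
\]
By van der Corput's lemma for integrals \cite[Ch.~VIII, \S1]{Ste}, the integral of $e(-\lambda\cos\theta)$ over any subinterval of $[-\pi,\pi]$ is $O(\lambda^{-1/2})$. Hence
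\begin{equation}\label{vdc}
\mathcal I(h)\ll\lambda^{-1/2}\|h\|_{BV},
\end{equation}
where $\|h\|_{BV}$ is $\sup|h|$ plus the total variation over a period.

Let $I_j$ be the integral of $u^je(-\xi\cdot z)$ over the half-disc $\{z=(u,w):|z|\le1,\ u\ge0\}$, so that $\hat f(\xi)=\pi AI_{q-1}$. Apply the divergence theorem to the field $u^je(-\xi\cdot z)\,\xi/\lambda$. It gives $I_0\ll\lambda^{-1}$ and, for $j\ge1$,
\[
I_j=\frac{i}{2\pi\lambda}\big(\mathcal I(h_j)-j\cos\theta_0\,I_{j-1}\big),\qquad
h_j(\theta)=\big(\cos(\theta+\theta_0)\big)_+^j\cos\theta .
\]
By \eqref{vdc} and induction, $I_j\ll\lambda^{-3/2}$ for $1\le j\le q-2$. Since $q\ge3$, we conclude with $h=h_{q-1}$ that
\begin{equation}\label{boundary}
\hat f(\xi)=\frac{iA}{2\lambda}\,\mathcal I(h)+O(\lambda^{-5/2}).
\end{equation}

We have $h(0)=(\alpha/\lambda)^{q-1}$ and $h(\pi)=0$. So $g(\theta)=h(\theta)-\frac12h(0)(1+\cos\theta)$ vanishes at $0$ and $\pi$. As $q\ge3$, the derivative $g'$ is Lipschitz and $\|g''\|_{BV}\ll1$, uniformly in $\theta_0$. Put $p(\theta)=g(\theta)/\sin\theta$. The identity
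\[
p(\theta)=\frac{\theta}{\sin\theta}\int_0^1g'(s\theta)\,ds\qquad(|\theta|\le 2\pi/3)
\]
and its analogue at $\pi$ show that $p$ is Lipschitz and that $\|p'\|_{BV}\ll1$. Integration by parts and \eqref{vdc} now give
\[
\mathcal I(g)=-\frac{\mathcal I(p')}{2\pi i\lambda}\ll\lambda^{-3/2}.
\]
Finally, by the Bessel asymptotics $J_\nu(y)=\sqrt{2/(\pi y)}\cos(y-\frac{\nu\pi}2-\frac\pi4)+O(y^{-3/2})$,
\[
\mathcal I\big(\tfrac12(1+\cos\theta)\big)=\pi\big(J_0(2\pi\lambda)-iJ_1(2\pi\lambda)\big)=\lambda^{-1/2}e\big(\tfrac18-\lambda\big)+O(\lambda^{-3/2}).
\]
Substituting in \eqref{boundary} proves the lemma.
\end{proof}

\subsection{A series for the averaged error term}

Let $\Xi=(\Q\times\Z)\setminus\{0\}$. From now on, sums over $\xi$ run over $\Xi$. For $\xi=(\alpha,k)\in\Xi$ put $G(\xi)=G(\alpha)$, and let $d(\xi)$ be the denominator of $\alpha$. If $|\xi|<1$ then $k=0$. Therefore, for fixed $s>1$ and all $d,y\ge1$,
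\begin{equation}\label{count}
\sum_{d(\xi)=d,\ |\xi|<1}|\xi|^{-s}\ll d^{s},\qquad \sum_{d(\xi)=d,\ |\xi|\le y}1\ll dy^2 .
\end{equation}
Since $G(\xi)\ll d(\xi)^{-3}$, partial summation gives, for $y\ge1$,
\begin{equation}\label{sums}
\sum_{|\xi|\le y}|G(\xi)|\,|\xi|^{-3/2}\ll y^{1/2},\qquad
\sum_{|\xi|\ge y}|G(\xi)|\,|\xi|^{-5/2}\ll y^{-1/2}.
\end{equation}

Fix a smooth even probability density $\phi$, supported in $[-1,1]$, with $\hat\phi\ge0$. (Convolve a smooth even density on $[-\frac12,\frac12]$ with itself.) Then $\hat\phi(y)\ll\min(1,|y|^{-1})$.

\begin{mydef}
For $R\ge2$ and $P\ge1$ put $\Delta_P(R)=\int\Delta(R+t/P)\,\phi(t)\,dt$.
\end{mydef}

\begin{prop}\label{main}
Uniformly for $R\ge2$ and $P\ge1$,
\begin{equation}\label{series}
\Delta_P(R)=A\,\Re\sum_{\xi}G(\xi)W(\xi)\,\hat\phi\Big(\frac{|\xi|}{P}\Big)\,e\big(\tfrac38-|\xi|R\big)+O\big(\sigma_q(R)\big).
\end{equation}
The absolute values of the terms of the series have sum $O(P^{1/2})$.
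\end{prop}

\begin{proof}
The last assertion follows from \eqref{sums} with $y=P$. Write $R_t=R+t/P$ and
\[
F(z)=\int R_t^{-1/2}f(z/R_t)\,\phi(t)\,dt,\qquad\text{so that}\qquad
\hat F(\xi)=\int R_t^{3/2}\hat f(R_t\xi)\,\phi(t)\,dt .
\]
The function $F$ is real, continuous and compactly supported. By Lemma \ref{fourier}, for $\xi=(\alpha,k)\neq0$ with $\alpha\ge0$,
\begin{equation}\label{Fhat}
\hat F(\xi)=\tfrac12A\,W(\xi)\,\hat\phi\Big(\frac{|\xi|}{P}\Big)e\big(\tfrac38-|\xi|R\big)+O\big(\min(|\xi|^{-3/2},R^{-1}|\xi|^{-5/2})\big).
\end{equation}
In particular $\hat F(\xi)\ll_P|\xi|^{-5/2}$ for all $\xi\ne0$, so Poisson summation applies to $F(u,w)e(-\alpha u)$. Averaging Lemma \ref{initial}, we obtain
\begin{align*}
\Delta_P(R)&=\sum_{\alpha\in\Q/\Z}G(\alpha)\sum_{m,n\in\Z}F(m,n)e(-\alpha m)-\hat F(0)+O\Big(\frac{\log R}R\Big)\\
&=\sum_{\xi}G(\xi)\hat F(\xi)+O\Big(\frac{\log R}R\Big).
\end{align*}
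All sums converge absolutely, by \eqref{mass} and \eqref{sums}. The terms at $\xi$ and $-\xi$ are complex conjugates, and $W$ vanishes for $\alpha\le0$. So the main terms in \eqref{Fhat} add up to the main term of \eqref{series}. By \eqref{sums} for $|\xi|\ge1$ and \eqref{count} for $|\xi|<1$, the error terms add up to
\[
\ll R^{-1}+\sum_{d\ge1}d^{-q}\min\big(d^{3/2},R^{-1}d^{5/2}\big)\ll\sigma_q(R).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem 1}

The trivial bound $N(R)\ll R^{q+1}$ shows that, for $1\le R\le R'\le R+2$,
\begin{equation}\label{mono}
\Delta(R')-\Delta(R)=\frac{N(R')-N(R)}{(R')^{q-1/2}}+O\big((R'-R)R^{1/2}\big).
\end{equation}
Since $N$ is non-decreasing, it follows for $R\ge3$ that
\[
\Delta_P(R-1/P)-O(R^{1/2}/P)\le\Delta(R)\le\Delta_P(R+1/P)+O(R^{1/2}/P).
\]
Proposition \ref{main} gives $\Delta_P\ll P^{1/2}$, so $\Delta(R)\ll P^{1/2}+R^{1/2}/P$. Taking $P=R^{1/3}$, we get $\Delta(R)\ll R^{1/6}$. Hence $\E_q(x)=x^{2q-1}\Delta(x^2)\ll x^{2q-2/3}$.\qed

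\section{The mean square and proof of Theorem 2}

We group the terms of \eqref{series} by frequency, square, and integrate. The diagonal produces $\mathcal C_q$, and all other terms are estimated by their absolute values.

\subsection{The diagonal terms}

Let $\Lambda=\{\sqrt m/d: m,d\ge1,\ (m,d)=1\}$. An element of $\Lambda$ determines $m$ and $d$. If $\xi=(a/d,k)$ with $(a,d)=1$, then $|\xi|=\sqrt m/d$, where $m=a^2+(dk)^2$ is coprime to $d$. Conversely, if $(m,d)=1$ and $m=a^2+b^2$ with $d\mid b$, then $(a,d)=1$. So for $\lambda=\sqrt m/d\in\Lambda$,
\[
B_\lambda:=\sum_{|\xi|=\lambda}G(\xi)W(\xi)=\frac{d^{3/2}}{m^{3/4}}\sum_{\substack{a^2+b^2=m\\ a>0,\ d\mid b}}G(a/d)\Big(\frac a{\sqrt m}\Big)^{q-1}.
\]
By \eqref{gauss}, the last sum has modulus $\frac12d^{-q}r_2(m,d;q)$ for odd $d$. It vanishes for $d\equiv2\ (4)$, and has modulus $\frac12(2/d)^q|r^*(m,d;q)|$ for $4\mid d$. Also, $m$ has $O(m^\varepsilon)$ representations as a sum of two squares. Thus
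\begin{equation}\label{diag}
\sum_{\lambda\in\Lambda}|B_\lambda|^2=\tfrac14\,\mathcal C_q,\qquad
B_\lambda\ll m^{\varepsilon}d^{-3}\lambda^{-3/2}=m^{\varepsilon-3/4}d^{-3/2}.
\end{equation}

\subsection{The off-diagonal terms}

Let $\Lambda_Y$ be the finite set of $\lambda=\sqrt m/d\in\Lambda$ with $\lambda\le Y$ and $d\le Y$.

\begin{lem}\label{off}
For $Y\ge2$,
\[
\sum_{\lambda,\mu\in\Lambda_Y}\frac{|B_\lambda B_\mu|}{\lambda+\mu}+\sum_{\substack{\lambda,\mu\in\Lambda_Y\\ \lambda<\mu}}\frac{|B_\lambda B_\mu|}{\mu-\lambda}\ll Y^{\varepsilon}.
\]
\end{lem}

\begin{proof}
By \eqref{count},
\[
\sum_{\lambda\in\Lambda_Y}|B_\lambda|\lambda^{-1/2}\ll\sum_{d\le Y}d^{-3}(d^2+d\log Y)\ll\log Y .
\]
As $\lambda+\mu\ge\sqrt{\lambda\mu}$, the first sum is $O(\log^2Y)$. This also covers the terms of the second sum with $\mu>2\lambda$, for which $\mu-\lambda\ge(\lambda+\mu)/3$. It remains to treat the pairs $\lambda=\sqrt m/d$, $\mu=\sqrt{m'}/d'$ with $\lambda<\mu\le2\lambda$.

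\emph{Pairs with $\mu\ge1$.} Fix $d,d'\le Y$ and an integer $1\le n\le Y^2$, and consider the pairs with $n\le\mu^2<n+1$. By \eqref{diag}, each contributes
\[
\ll\frac{Y^\varepsilon}{(dd')^3\,n\,(\mu^2-\lambda^2)}.
\]
Let $D=(d,d')^2$. Then $\mu^2-\lambda^2=\ell D/(dd')^2$ for an integer $1\le\ell\le Y^6$. For a given $\ell$, two possible values of $\mu^2$ differ by an element of $d^{-2}\Z\cap (d')^{-2}\Z=D^{-1}\Z$, so there are at most $D$ pairs. The total contribution is therefore
\[
\ll Y^\varepsilon\sum_{d,d',n,\ell\le Y^6}\frac1{dd'n\ell}\ll Y^{\varepsilon}.
\]

\emph{Pairs with $\mu<1$.} Non-zero terms have $\lambda=a/d$ and $\mu=a'/d'$ with integers $1\le a,a'\le Y$, and then $B_\lambda\ll(ad)^{-3/2}$ and $B_\mu\ll(a'd')^{-3/2}$. Each such pair contributes
\[
\ll\frac{(aa')^{-3/2}}{\sqrt{dd'}\,(a'd-ad')}\le\Big(\frac1d+\frac1{d'}\Big)\frac{(aa')^{-3/2}}{a'd-ad'} .
\]
Fix $a$, $a'$ and one of $d,d'$. As the other varies, the positive integers $a'd-ad'\le Y^2$ are distinct, so their reciprocals have sum $O(\log Y)$. The total is $O(\log^2Y)$.
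\end{proof}

\subsection{Proof of Theorem 2}

Put $T=X^2$, $P=T^4$ and $Y=T^{10}$. Write
\[
\langle g\rangle=\frac1{c_qX^{4q-1}}\int_X^{2X}g(x^2)\,x^{4q-2}\,dx .
\]
The quantity to be estimated is $c_qX^{2(2q-1)}\langle\Delta^2\rangle$. The bracket is the mean over $R\in[T,4T]$ for the probability density proportional to $R^{2q-3/2}$. Integration by parts gives $\langle e(\nu R)\rangle\ll(T|\nu|)^{-1}$ for real $\nu\ne0$.

We first remove the averaging. The function $N$ jumps only at square roots of integers. So it is constant on $[R-1/P,R+1/P]$ for all $R\in[T,4T]$ outside a set of length $O(T^2/P)$. Outside that set, $\Delta-\Delta_P\ll T^{1/2}/P$ by \eqref{mono}. On it, $\Delta-\Delta_P\ll T^{1/6}$ by Theorem \ref{T1}. Hence
\[
\langle(\Delta-\Delta_P)^2\rangle\ll TP^{-2}+T^{4/3}P^{-1}\ll T^{-2}.
\]

Next we truncate \eqref{series}. By \eqref{sums}, the terms with $|\xi|>Y$ contribute $O(PY^{-1/2})=O(T^{-1})$. By \eqref{count}, those with $|\xi|\le Y$ and $d(\xi)>Y$ contribute
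\[
\ll\sum_{d>Y}d^{-3}\big(d^{3/2}+dY^{1/2}\big)\ll Y^{-1/2}.
\]
Consequently
\begin{equation}\label{approx}
\langle(\Delta-S)^2\rangle^{1/2}\ll\sigma_q(T),\qquad\text{where}\quad
S(R)=A\,\Re\sum_{\lambda\in\Lambda_Y}B_\lambda\,\hat\phi(\lambda/P)\,e\big(\tfrac38-\lambda R\big).
\end{equation}

Expanding the square and using Lemma \ref{off}, we find
\[
\langle S^2\rangle=\frac{A^2}2\sum_{\lambda\in\Lambda_Y}|B_\lambda|^2\,\hat\phi(\lambda/P)^2+O(T^{-1+\varepsilon}).
\]
By \eqref{diag}, the frequencies $\sqrt m/d\in\Lambda$ with $m>T^2$ or $d>T$ contribute $O(T^{-1+\varepsilon})$ to $\sum|B_\lambda|^2$. All others lie in $\Lambda_Y$ and satisfy $\hat\phi(\lambda/P)=1+O(T^{-3})$. So $\langle S^2\rangle=\frac18A^2\mathcal C_q+O(T^{-1+\varepsilon})$. By \eqref{approx} and the Cauchy--Schwarz inequality,
\[
\langle\Delta^2\rangle=\tfrac18A^2\mathcal C_q+O\big(\sigma_q(T)+T^{-1+\varepsilon}\big).
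\]
Since $\frac18c_qA^2=\gamma_q$ and $T=X^2$, the theorem follows.\qed

\section{Large values and proof of Theorem 3}

We choose $R$ so that the terms of \eqref{series} with $\xi\in\Z^2$ have nearly the same phase. By \eqref{mass}, the other terms are too small to cancel them.

\subsection{The weight of a translate of $\Z^2$}

Let $V(z)=W(z)\hat\phi(|z|)$ for $z\in\R^2\setminus\{0\}$. This function is continuous, non-negative, not identically zero, and $O(\min(|z|^{-3/2},|z|^{-5/2}))$. Thus $M=\int V$ is finite and positive.

\begin{lem}\label{riemann}
As $P\to\infty$, uniformly for $\alpha\in\Q$,
\[
P^{-1/2}\sum_{\substack{\xi\in(\alpha,0)+\Z^2\\ |\xi|\ge1}}W(\xi)\,\hat\phi\Big(\frac{|\xi|}P\Big)\longrightarrow M.
\]
For all $K,P\ge1$, the terms with $|\xi|<P/K$ or $|\xi|>KP$ contribute $O(K^{-1/2})$ to the left side.
\end{lem}

\begin{proof}
The left side equals $P^{-2}\sum V(\xi/P)$. A translate of $\Z^2$ has $O(y^2)$ points with $1\le|\xi|\le y$, so the bound on $V$ gives the second assertion. The remaining terms form a Riemann sum of mesh $1/P$ for the integral of $V$ over $1/K\le|z|\le K$. Let $P\to\infty$ and then $K\to\infty$.
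\end{proof}

\subsection{Proof of Theorem 3}

Let $K\ge2$ be an integer, to be fixed below, and let $P$ be large. Let $\lambda_1,\dots,\lambda_L$ be the distinct values of $|\xi|$ for $\xi\in\Z^2$ with $0<|\xi|\le KP$. By Landau's theorem \cite{Lan}, the number of integers up to $y$ that are sums of two squares is $O(y/\sqrt{\log y})$. Hence $L\ll_KP^2/\sqrt{\log P}$.

Dirichlet's approximation theorem provides an integer $1\le j\le K^L$ with $\|jP\lambda_i\|\le1/K$ for all $i$. Put $R=jP$. Then
\begin{equation}\label{size}
R\ge P,\qquad \log R\ll_K P^2/\sqrt{\log P},
\end{equation}
and for $\xi\in\Z^2$ with $0<|\xi|\le KP$ we have
\[
\Re\Big(G(\xi)\,e\big(\tfrac38-|\xi|R\big)\Big)=-\frac1{\sqrt2}+O\Big(\frac1K\Big).
\]
Bound all other terms of \eqref{series} by their absolute values. Those with $|\xi|<1$ contribute $O(1)$, by \eqref{sums}. For the rest we use Lemma \ref{riemann} and \eqref{mass}. As $P\to\infty$ this gives
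\[
\frac{\Delta_P(R)}{AP^{1/2}}\le\Big(-\frac1{\sqrt2}+\zeta(2)-1\Big)M+O(K^{-1/2})+o(1).
\]
The number in parentheses is $-0.062\ldots$. So we can fix $K$ such that the right side is at most $-M/20$ for all large $P$.

Since $\Delta_P(R)$ is an average of $\Delta$, there is $x>0$ with $|x^2-R|\le1$ and $\Delta(x^2)\le-\frac1{20}AMP^{1/2}$. By \eqref{size}, $x\to\infty$ as $P\to\infty$, and $\log\log x\ll\log P$. Using \eqref{size} again, we get $(\log x)(\log\log x)^{1/2}\ll P^2$. Therefore
\[
-\E_q(x)=-x^{2q-1}\Delta(x^2)\gg x^{2q-1}(\log x)^{1/4}(\log\log x)^{1/8},
\]
which proves the theorem.\qed

\end{document}
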